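\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Diophantine problems and subgroups of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated groups $\Gamma^{-}<\Gamma<\Gamma^{+}$, each of
index two in the next, such that the existential theory of $\Gamma$ with
constants is decidable, while $\Gamma^{-}$ and $\Gamma^{+}$ have unsolvable
conjugacy problem. Decidability of the Diophantine problem therefore passes
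neither to subgroups of finite index nor to finite extensions. We also show that
it is not preserved by amalgamation over $\Z$, which answers a question of Gray
and Levine.

We follow a method that Rauzy developed for the space of marked groups: a
discontinuity yields an undecidable sequence of groups, and an embedding theorem
gathers this sequence into one group. The embedding theorem needed here is new.
It states that every countable group with decidable Diophantine problem embeds
in a finitely generated group with decidable Diophantine problem. Our examples
are given by infinite presentations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two of the three problems that Dehn posed in 1911 \cite{Dehn} are about
equations. The word problem concerns equations without unknowns, and the
conjugacy problem concerns the equation $xux^{-1}=v$. The \emph{Diophantine
problem} of a finitely generated group asks for an algorithm that decides
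whether an arbitrary finite system of equations, with constants, has a solution
in this group. When inequations are allowed as well, one speaks of the
\emph{existential theory} of the group.

Makanin \cite{Mak82,Mak84} showed that both are decidable in free groups. Rips
and Sela \cite{RS} solved the Diophantine problem in torsion-free hyperbolic
groups, and Dahmani and Guirardel \cite{DG} decided the existential theory of
every hyperbolic group.

Solvability of the word problem is unaffected by passing to a subgroup or an
overgroup of finite index. The conjugacy problem behaves differently.

\begin{thm}[Collins--Miller, \cite{CM}]\label{thm:CM}
Among finitely presented groups, solvability of the conjugacy problem passes
neither to subgroups nor to overgroups of index two.
\end{thm}

A solution to the Diophantine problem is a much stronger hypothesis than a
solution to the conjugacy problem, and Theorem \ref{thm:CM} does not answer the
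following question. Gray and Levine \cite{GL} record it as open in 2026.

\begin{problem}\label{pb:main}
Does decidability of the Diophantine problem pass to subgroups of finite index?
Does it pass to finite extensions?
\end{problem}

\subsection{Equations and finite index}

The answer is positive in several classes of groups, such as virtually free
groups \cite{LoS,DG}, hyperbolic groups \cite{DG}, and groups that are virtually
direct products of hyperbolic and abelian groups \cite{CHR}. These results use
algorithms that do more than solve equations, since they also handle rational
constraints or twisting by automorphisms.

Our main result is that both parts of Problem \ref{pb:main} have a negative
answer. One group serves for both. The answer remains negative if the hypothesis
is strengthened to include inequations and the conclusion is weakened to the
conjugacy problem.

\begin{theoremalpha}\label{thm:A}
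There are finitely generated groups $\Gamma^{-}<\Gamma<\Gamma^{+}$, with
$[\Gamma:\Gamma^{-}]=[\Gamma^{+}:\Gamma]=2$, such that:
\begin{itemize}
\item the existential theory of $\Gamma$ is decidable, and hence so is its
Diophantine problem;
\item $\Gamma^{-}$ and $\Gamma^{+}$ have unsolvable conjugacy problem, and hence
undecidable Diophantine problem.
\end{itemize}
\end{theoremalpha}

\subsection{Markov's Lemma and embedding theorems}

The plan of the proof comes from Rauzy's work on computable analysis in the
space of marked groups \cite{Rauzy}. He obtains undecidability results in three
steps.
\begin{enumerate}
\item Find a computable convergent sequence whose terms differ from the limit
with respect to the property under study.
\item Apply Markov's Lemma. To each Turing machine, attach the $k$-th term of the
sequence if it halts at time $k$, and the limit if it never halts. This gives a
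computable sequence on which the property is undecidable. In other words, the
property is not Banach--Mazur decidable.
\item Embed this whole sequence in a single group with solvable word problem.
\end{enumerate}

For Theorem \ref{thm:A}, we apply the first two steps to groups equipped with a
homomorphism to $\Z/2$. The property is that a given element commutes with some
element outside the kernel.

The difficulty is in the third step. Rauzy relies there on embeddings that
preserve solvability of the word problem, such as Clapham's \cite{Clapham}. Embedding
theorems adapted to the conjugacy problem are also known \cite{OS}. We need
one that controls all systems of equations.

\begin{theoremalpha}\label{thm:B}
Let $A$ be a countable group whose Diophantine problem is decidable with respect
to a generating sequence $(g_n)_{n\ge1}$. Then $A$ embeds in a $5$-generated
group $G$ with decidable Diophantine problem. A word representing $g_n$ in $G$
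can be computed from $n$.
\end{theoremalpha}

For instance, every finitely generated linear group embeds in a finitely
generated group with decidable Diophantine problem (Corollary
\ref{cor:linear}).

\subsection{Amalgams over an infinite cyclic group}

Gray and Levine also ask \cite[Question 3.6]{GL} whether the class of groups
with decidable Diophantine problem is closed under free products amalgamated
over $\Z$. Theorem \ref{thm:B} and Markov's Lemma show that it is not.

\begin{theoremalpha}\label{thm:C}
There is a finitely generated group $G$ with decidable Diophantine problem, and
an amalgam $G*_{\Z}\Z^2$ that has solvable word problem and undecidable
Diophantine problem.
\end{theoremalpha}

\subsection{Lifting solutions}

The group $G$ of Theorem \ref{thm:B} is a variant of the embedding of Higman,
Neumann and Neumann \cite{HNN}. It is the quotient of the free product of $A$
with a free group by an infinite sequence of relators. We show that a solution
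in $G$ of a system of $\ell$ triangular equations lifts to the free product, with
an error in each equation of at most $21$ conjugates of the first $21\ell$
relators (Proposition \ref{prop:lift}). The truncated presentations thus
converge to $G$, at a computable speed, for a topology that records which
systems are solvable. This topology is finer than that of marked groups.

The idea of lifting solutions up to a bounded error, after choosing a parameter
by the pigeonhole principle, is that of the canonical representatives of Rips
and Sela \cite{RS}. Coulon and Fournier-Facio \cite{CFF} lift solutions through
small cancellation quotients. In our setting there is an elementary argument,
which combines two devices from the theory of quasimorphisms: the replacement of
subwords, as in Hartnick and Schweitzer \cite{HS}, and the extension of a map
along normal forms, as in Rolli \cite{Rolli}.

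\subsection{Finitely presented groups}

The presentations that we obtain are recursive but infinite. We do not settle
Problem \ref{pb:main} within the class of finitely presented groups. In
particular we do not confirm the suspicion of \cite{GL} that decidability of the
Diophantine problem fails to be a quasi-isometry invariant in that class. A
natural first step would be the following.

\begin{problem}
Does every finitely generated group with decidable Diophantine problem embed in
a finitely presented group with decidable Diophantine problem?
\end{problem}

\subsection{Contents of this paper}

In Section \ref{sec:voc}, we fix our conventions, quote two theorems on
hyperbolic groups, and prove two lemmas on amalgams.

In Section \ref{sec:emb}, we describe the embedding, prove the lifting property,
and deduce Theorem \ref{thm:B}.

In Section \ref{sec:index}, we prove Theorem \ref{thm:A}.

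In Section \ref{sec:app}, we prove Theorem \ref{thm:C} and give further examples.

\section{Vocabulary about equations and amalgams}\label{sec:voc}

\subsection{Definitions}

An \emph{enumerated group} is a group $A$ with a generating sequence
$(g_n)_{n\ge1}$, in which repetitions and the identity are allowed. Elements are
given to algorithms as words in this sequence. A \emph{system} is a finite list
of equations and inequations between words in the generators and in some
unknowns. The Diophantine problem of $A$ is to decide whether a system without
inequations has a solution in $A$. The existential theory of $A$ is decidable if
this can be done for all systems. For a finitely generated group we use a finite
generating set, and its choice does not matter.

Let $Y$ be a generating set that contains $1$. A system is \emph{normal over
$Y$} if each equation has the form $xy=z$ or $x=\gamma$, and each inequation has
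the form $x\neq1$, where $x,y,z$ are unknowns and $\gamma\in Y$. By introducing
unknowns for subwords and inverses, one can effectively replace any system by an
equivalent normal system.

We write $F(X)$ for the free group on $X$. For $i\ge1$, we write
$T(i)\in\{1,2,\dots\}\cup\{\infty\}$ for the halting time of the $i$-th Turing
machine. The relation $T(i)=k$ between integers is decidable, and the condition
$T(i)<\infty$ is not.

\subsection{Two results on hyperbolic groups}

\begin{thm}[Dahmani--Guirardel, {\cite[Theorem 1]{DG}}]\label{thm:DG}
There is an algorithm that takes a finite presentation of a hyperbolic group,
possibly with torsion, and a system of equations and inequations with constants,
and decides whether the system has a solution in this group.
\end{thm}

A subgroup $H\le F$ is \emph{malnormal} if $H\cap fHf^{-1}=1$ for every
$f\in F\setminus H$.

\begin{thm}[Kharlampovich--Myasnikov, \cite{KM}]\label{thm:KM}
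Let $G_1$ and $G_2$ be hyperbolic groups, and let $K$ be quasiconvex in both and
malnormal in $G_1$. Then $G_1*_KG_2$ is hyperbolic.
\end{thm}

We will apply this to finitely generated virtually free groups. They are
hyperbolic, and all their finitely generated subgroups are quasiconvex.

\subsection{Extending a map to an amalgam}

We recall standard facts on an amalgam $G_1*_KG_2$, see \cite{LS,Serre}. A
\emph{reduced sequence} is a nonempty sequence $(x_1,\dots,x_l)$ whose terms lie
alternately in $G_1\setminus K$ and in $G_2\setminus K$. Its product lies outside
$K$. Every element outside $K$ is the product of a reduced sequence, which is
unique up to replacing each $x_i$ by $h_{i-1}^{-1}x_ih_i$, with $h_i\in K$ and
$h_0=h_l=1$.

Suppose that $x\in G_i$ is not conjugate in $G_i$ to an element of $K$. Then $x$
fixes a single vertex of the Bass--Serre tree, so its centralizer is contained in
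$G_i$. We refer to this as the \emph{centralizer property}.

\begin{lem}\label{lem:extend}
Let $Q$ be a group and $\psi:G_1\cup G_2\to Q$ a map such that
\[
\psi(1)=1,\qquad \psi(x^{-1})=\psi(x)^{-1},\qquad
\psi(hxh')=\psi(h)\psi(x)\psi(h')
\]
for all $x\in G_1\cup G_2$ and $h,h'\in K$. Then the formula
$\psi(x_1\cdots x_l)=\psi(x_1)\cdots\psi(x_l)$, for reduced sequences, extends
$\psi$ to $G_1*_KG_2$.

For any $g,g'\in G_1*_KG_2$ there are $f,f'$ in a common factor, independent of
$Q$ and $\psi$, such that
\[
\psi(gg')^{-1}\psi(g)\psi(g')\quad\text{is conjugate to}\quad
\psi(ff')^{-1}\psi(f)\psi(f').
\]
\end{lem}

\begin{proof}
The extension is well defined by the uniqueness of reduced sequences, and it
still satisfies $\psi(hgh')=\psi(h)\psi(g)\psi(h')$. So if $g$ or $g'$ lies in
$K$, we can take $f=f'=1$.

Otherwise let $(x_1,\dots,x_l)$ and $(y_1,\dots,y_{l'})$ be reduced sequences for
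$g$ and $g'$. We use induction on $l+l'$. If $x_l$ and $y_1$ lie in different
factors, take $f=f'=1$. If they lie in the same factor and $x_ly_1\notin K$, then
$(x_1,\dots,x_{l-1},x_ly_1,y_2,\dots,y_{l'})$ is reduced, and we take $f=x_l$ and
$f'=y_1$. Finally, if $x_ly_1=h\in K$, then $\psi(y_1)=\psi(x_l)^{-1}\psi(h)$.
Replacing $(g,g')$ by the shorter pair
$(x_1\cdots x_{l-1}h,\;y_2\cdots y_{l'})$ then changes neither $gg'$ nor
$\psi(g)\psi(g')$.
\end{proof}

\subsection{Free products}

Diekert and Lohrey \cite{DL} proved that decidability of the existential theory
is preserved by free products. We need the version without inequations in
either the hypothesis or the conclusion, and we include a proof.

\begin{lem}\label{lem:free}
If an enumerated group $A$ has decidable Diophantine problem and $X$ is finite,
then $A*F(X)$ has decidable Diophantine problem.
\end{lem}

\begin{proof}
Let $\Sigma$ be a system of $\ell$ equations, normal over $A\cup X$. Call
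\emph{alphabet} a set $E$ with an involution $e\mapsto\bar e$ and a distinguished
element $o=\bar o$. The group
\[
\widehat E=\langle\,[e],\ e\in E\mid [o]=1,\ [e][\bar e]=1\,\rangle
\]
is a free product of cyclic groups. A \emph{pattern} consists of an alphabet $E$
with at most $6\ell+1$ elements, an element $e\in E$ for each equation $x=\gamma$
with $\gamma\in A$, and a triple $(e,e',e'')\in E^3$ for each equation $xy=z$. Up
to renaming there are finitely many patterns. Each defines two systems.
\begin{itemize}
\item The system $\Sigma_A$, over $A$, has unknowns $\xi_e$ for $e\in E$. Its
equations are $\xi_o=1$, all $\xi_e\xi_{\bar e}=1$, and $\xi_e=\gamma$ and
$\xi_e\xi_{e'}=\xi_{e''}$ for the chosen elements and triples.
\item The system $\Sigma_E$, over $\widehat E*F(X)$, is obtained from $\Sigma$ as
follows. Replace each $x=\gamma$ with $\gamma\in A$ by $x=[e]$. Replace each
$xy=z$ by $z^{-1}xy=u[e'']^{-1}[e][e']u^{-1}$, with a new unknown $u$.
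\end{itemize}
Solvability of $\Sigma_A$ is decidable by hypothesis. Solvability of $\Sigma_E$
is decidable by Theorem \ref{thm:DG}, as $\widehat E*F(X)$ is virtually free. It
remains to show that $\Sigma$ has a solution if and only if both systems do for
some pattern.

A solution of $\Sigma_A$ defines a homomorphism
$\widehat E*F(X)\to A*F(X)$ that fixes $X$. It sends any solution of $\Sigma_E$
to a solution of $\Sigma$.

Conversely, take a solution of $\Sigma$. View $A$ as an alphabet, with inversion
and $o=1$. Apply Lemma \ref{lem:extend}, with $K=1$, to the map
$\psi$ into $\widehat A*F(X)$ that fixes $F(X)$ and sends $g\in A$ to $[g]$. For
each equation $xy=z$, the value of $\psi(z)^{-1}\psi(x)\psi(y)$ is conjugate to
$[ff']^{-1}[f][f']$ for some $f,f'\in A$. (If the lemma gives a pair in $F(X)$,
take $f=f'=1$.) Let $E$ consist of $1$, the constants from $A$, these elements
$f,f',ff'$, and their inverses. This defines a pattern, and $\xi_e=e$ solves
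$\Sigma_A$. Composing $\psi$ with the retraction that kills $[g]$ for all
$g\notin E$ gives a solution of $\Sigma_E$.
\end{proof}

\section{An embedding that preserves the Diophantine problem}\label{sec:emb}

\subsection{The construction}\label{sub:construction}

Let $A$ be an enumerated group. Call a sequence $(I_n)_{n\ge1}$ of finite sets of
positive integers \emph{admissible} if
\[
|I_n|\ge n+2\qquad\text{and}\qquad\max I_n<\min I_{n+1}
\]
for all $n$. Fix such a sequence, and put $\mu_n=\min I_n$. The elements of $I_n$
other than the least and the greatest are called \emph{inner}. There are at
least $n$ of them.

\subsubsection*{Step 1}
Let $F=F(a,b,c)$. For $j\ge1$, we call $m_j=ba^jc$ and its inverse
\emph{markers of index $j$}. In a reduced word, two distinct occurrences of
markers have no letter in common. Let $w_n$ be the product of the $m_j$,
$j\in I_n$, in increasing order. For $j\in I_n$ we write $w_n=p_jm_jq_j$. Put
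\[
H=\langle w_1,w_2,\dots\rangle,\qquad H_N=\langle w_1,\dots,w_N\rangle .
\]

\begin{lem}\label{lem:H}
Consider a reduced word in the symbols $w_n^{\pm1}$, and reduce it as a word in
$a,b,c$. The markers of inner index in its factors are untouched by this
reduction, and no new occurrence of a marker is created.

Moreover, $H$ is free on the $w_n$, and $H$ and all the $H_N$ are malnormal in
$F$.
\end{lem}

\begin{proof}
Cancellation occurs only in subwords $w_nw_{n'}^{-1}$ and $w_n^{-1}w_{n'}$ with
$n\ne n'$. There, two extreme markers of distinct indices merge into
$ba^kb^{-1}$ or $c^{-1}a^kc$, with $k\neq0$. The run $a^k$ is not part of a
marker. This proves the first claim, and freeness follows.

By the first claim, the following holds in the Cayley tree of $F$. If a geodesic
between two elements of $H$ contains a segment $[v,vm_j]$ with $j$ inner, then
$v\in Hp_j$.

Let $1\ne h\in H$ and suppose that $fhf^{-1}\in H$. The geodesic $[h^{-k},h^k]$
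contains at least $2k$ markers of inner index, and the length of its part
outside the axis of $h$ is bounded independently of $k$. So this axis contains a
segment $[v,vm_j]$ with $j$ inner, and $v\in Hp_j$. The segment $[fv,fvm_j]$ lies
on the axis of $fhf^{-1}$, hence between two powers of this element. Thus
$fv\in Hp_j$, and $f\in H$. So $H$ is malnormal in $F$. Its free factors $H_N$
are malnormal in $H$, and therefore in $F$.
\end{proof}

\subsubsection*{Step 2}
Let $B=A*F(s,t)$, and let $\kappa:B\to F(s,t)$ be the retraction that kills $A$.
Put
\[
v_n=g_n\,s^{\mu_n}ts^{-\mu_n},
\]
and define a homomorphism $\rho:H\to B$ by $\rho(w_n)=v_n$. The elements
$s^{\mu_n}ts^{-\mu_n}$ form a basis of a free group, so $\kappa\rho$ is
injective, and hence so is $\rho$.

\subsubsection*{Step 3}
Let $P=F*B$ and $r_n=w_n^{-1}v_n$. Define
\[
G_N=P/\langle\langle r_1,\dots,r_N\rangle\rangle=F*_{H_N}B,\qquad
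G=P/\langle\langle r_1,r_2,\dots\rangle\rangle=F*_{H}B,
\]
and let $\pi:P\to G$ be the quotient map. The group $G_N$ depends only on
$I_1,\dots,I_N$. The group $G$ contains $A$. It is generated by $a,b,c,s,t$,
because $g_n=w_ns^{\mu_n}t^{-1}s^{-\mu_n}$ in $G$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $h\in H\setminus H_N$, then $h$ and $\kappa\rho(h)$ have length greater
than $\mu_{N+1}$.
\item Suppose that $A$ has solvable word problem. Given $I_1,\dots,I_N$ and an
element of $G_N$, one can compute a reduced sequence for it, or else write it as
an element of $H_N$. The same holds for $G$ and $H$ if $(I_n)$ is computable.
\item If $u\in A$ is nontrivial and of finite order, its centralizer in $G$ is
contained in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For some $n>N$, the reduced word of $h$ contains a marker with index in
$I_n$, and that of $\kappa\rho(h)$ has a proper prefix whose exponent sum in $s$
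is $\mu_n$.

(2) It suffices to decide membership in the amalgamated subgroup on both sides.
Membership in a finitely generated subgroup of a free group is decidable, which
handles $H_N\le F$. An element $x\in B$ lies in $\rho(H_N)$ if and only if
$\kappa(x)=\kappa\rho(h)$ for some $h\in H_N$, necessarily unique, and
$x=\rho(h)$. This too is decidable. By (1), membership in $H$ or $\rho(H)$
reduces to membership in $H_N$ or $\rho(H_N)$ for a computable $N$.

(3) As $H$ is torsion-free, the centralizer property applies first in $F*_HB$ and
then in $A*F(s,t)$.
\end{proof}

\subsection{Lifting solutions}

For $x,y\in P$, let $d_N(x,y)$ be the least number of conjugates of
$r_1^{\pm1},\dots,r_N^{\pm1}$ whose product is $x^{-1}y$, or $\infty$ if there is
no such product. This is a bi-invariant metric on $P$, with infinite values
allowed. It is finite exactly when $x$ and $y$ agree in $G_N$.

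\begin{prop}\label{prop:lift}
Consider a system of $\ell$ equations, normal over $B\cup\{a,b,c\}$, and a
solution of it in $G$. The values of the unknowns have preimages in $P$ for which
the two sides of each equation are at distance at most $21$ for $d_{21\ell}$.
\end{prop}

We first treat products inside the free group $F$.

\begin{lem}\label{lem:theta}
Given at most $k$ pairs of elements of $F$, there is a map $\theta:F\to P$ such
that:
\begin{enumerate}
\item $\pi\theta(f)=f$ and $\theta(f^{-1})=\theta(f)^{-1}$ for all $f\in F$, and
$\theta$ fixes $a$, $b$ and $c$;
\item $\theta(h)=\rho(h)$ for all $h\in H$;
\item $d_{3k}\big(\theta(ff'),\theta(f)\theta(f')\big)\le3$ for each given pair
$(f,f')$.
\end{enumerate}
\end{lem}

\begin{proof}
For each given pair, write
\[
f=x\cdot u,\qquad f'=u^{-1}\cdot y,\qquad ff'=x\cdot y,
\]
with no cancellation in these three products. Call an index $j$ \emph{cut} if, in
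one of these products, an occurrence of $m_j^{\pm1}$ has letters on both sides of
the dot. Occurrences are disjoint, so each product cuts at most one index, and at
most $3k$ indices are cut in total. For each $n$, choose an inner index
$j_n\in I_n$. When $n>3k$ we can choose it so that it is not cut, and we do so.

Define $\theta(f)$ by replacing, in the reduced word of $f$ and for all $n$ at
once, each occurrence of $m_{j_n}^{\pm1}$ by
\[
\big(p_{j_n}^{-1}\,v_n\,q_{j_n}^{-1}\big)^{\pm1}.
\]
One such replacement multiplies an element of $P$ by a conjugate of
$r_n^{\pm1}$. Property (1) follows.

Let $h\in H$. By Lemma \ref{lem:H}, the occurrences replaced in $h$ are exactly
one in each of its factors $w_n^{\pm1}$. The replacement turns
$w_n=p_{j_n}m_{j_n}q_{j_n}$ into $v_n$. This gives (2).

For (3), consider the product $x\cdot u$. If it does not cut any $j_n$, then
$\theta(xu)=\theta(x)\theta(u)$. If it cuts $j_n$, then $n\le3k$, and
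$\theta(xu)$ is obtained from $\theta(x)\theta(u)$ by one more replacement. In
both cases $d_{3k}(\theta(xu),\theta(x)\theta(u))\le1$. The same holds for the
other two products. Since
$\theta(x)\theta(u)\theta(u^{-1})\theta(y)=\theta(x)\theta(y)$, the triangle
inequality gives (3).
\end{proof}

The reduced sequences of a solution can be arbitrarily long, whereas Lemma
\ref{lem:theta} controls only a bounded number of products. To overcome this we
modify $\theta$ so that it is exactly equivariant under $H$.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Let $f\in F\setminus H$. By malnormality, an element of $HfH$ can be written as
$hfh'$ in only one way. Moreover $f^{-1}\notin HfH$. Indeed, $f^{-1}=hfh'$ would
give $(fh)^2=h'^{-1}h$, a nontrivial element of $H$ that commutes with
$fh\notin H$. We can therefore fix a set $D=D^{-1}$ of representatives for the
double cosets of $H$ other than $H$ itself.

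We record some elements and some pairs in $F$. For each equation $xy=z$, apply
Lemma \ref{lem:extend} in $G=F*_HB$ to the values of $x$ and $y$. It gives a pair
$(f,f')$ in a common factor. If this factor is $F$, record the pair $(f,f')$ and
the three elements $f$, $f'$, $ff'$. For each equation $x=\gamma$ with
$\gamma\in\{a,b,c\}$, record the element $\gamma$. Finally, write each recorded
element outside $H$ as $hdh'$ with $d\in D$, and record the pairs $(h,d)$ and
$(hd,h')$. At most $7\ell$ pairs have been recorded. Let $\theta$ be given by
Lemma \ref{lem:theta} with $k=7\ell$.

Define $\psi$, with values in $P$, by
\[
\psi(x)=x\quad(x\in B),\qquad\psi(h)=\rho(h),\qquad
\psi(hdh')=\rho(h)\theta(d)\rho(h')\quad(h,h'\in H,\ d\in D).
\]
The first two formulas agree on the amalgamated subgroup. The map $\psi$
satisfies the hypotheses of Lemma \ref{lem:extend}, so it extends to a map
$\psi:G\to P$. The composite $\pi\psi$ is the identity on each factor, hence on
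$G$. We lift the solution by $\psi$.

Let $f$ be a recorded element. If $f\in H$, then $\psi(f)=\theta(f)$. If
$f=hdh'$, then $\psi(f)=\theta(h)\theta(d)\theta(h')$, and the two pairs recorded
for $f$ apply. In both cases
\[
d_{21\ell}(\psi(f),\theta(f))\le6 .
\]
This handles the equations $x=\gamma$ with $\gamma\in\{a,b,c\}$, since
$\theta(\gamma)=\gamma$. Those with $\gamma\in B$ hold exactly. For an equation
$xy=z$ with associated pair $(f,f')$, Lemma \ref{lem:extend} shows that the error
equals $d_{21\ell}(\psi(ff'),\psi(f)\psi(f'))$. This is $0$ if the pair lies in
$B$. If it lies in $F$, it is at most $3\cdot6+3=21$.
\end{proof}

\begin{cor}\label{cor:lift}
Let $\Sigma$ be a normal system over $B\cup\{a,b,c\}$ with $\ell$ equations and
any number of inequations. If $\Sigma$ has a solution in $G$, then it has a
solution in $G_N$ for every $N\ge21\ell$.
\end{cor}

\begin{proof}
The lifts satisfy the equations in $G_N$. They satisfy the inequations in $G_N$
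because their images in the quotient $G$ do.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Build $G$ from any computable admissible sequence. Let $\Sigma$ be a system of
$\ell$ equations, normal over $\{1,a,b,c,s,t\}$. Replace each equation $L=R$ by
\[
L^{-1}R=\prod_{i=1}^{21}z_i\,\gamma_i\,z_i^{-1},\qquad
\gamma_i\in\{1,r_1^{\pm1},\dots,r_{21\ell}^{\pm1}\},
\]
with new unknowns $z_i$ and a separate choice of constants $\gamma_i$ for each
equation. The possible choices give a finite, computable list of systems over
$P$.

If $\Sigma$ has a solution in $G$, then one of these systems has a solution in
$P$, by Proposition \ref{prop:lift}. Conversely, $\pi$ sends a solution of any of
them to a solution of $\Sigma$. By Lemma \ref{lem:free}, the group
$P=A*F(a,b,c,s,t)$ has decidable Diophantine problem. Hence so does $G$. \qed

\section{Subgroups and overgroups of index two}\label{sec:index}

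\subsection{An application of Markov's Lemma}

Consider the group $\langle u\mid u^3\rangle\times F(y_1,y_2,\dots)$. For
$k\ge1$, let $\varepsilon_k$ be the homomorphism to $\Z/2$ that sends $y_k$ to
$1$ and the other generators to $0$. The sequence $(\varepsilon_k)$ converges to
the zero homomorphism $\varepsilon_\infty$. Each term is nontrivial on the
centralizer of $u$, and the limit is not. As in Markov's Lemma, we pass to the
computable sequence $(\varepsilon_{T(i)})_{i\ge1}$.

Throughout this section, $A$ is the free product of the groups
\[
A_i=\langle u_i\mid u_i^3\rangle\times F(y_{i,1},y_{i,2},\dots),\qquad i\ge1,
\]
and $(g_n)$ is a computable list of the generators $u_i$ and $y_{i,k}$. Define a
computable homomorphism $\varepsilon:A\to\Z/2$ by
\[
\varepsilon(u_i)=0,\qquad\varepsilon(y_{i,k})=1\iff k=T(i).
\]
Thus $\varepsilon$ is nontrivial on $A_i$ if and only if $T(i)<\infty$.

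\begin{prop}\label{prop:exist}
There is a computable admissible sequence $(I_n)$, with
$|I_n|\equiv\varepsilon(g_n)\pmod 2$ for all $n$, for which $G$ has decidable
existential theory.
\end{prop}

We prove this in the next two subsections.

\subsection{The approximating groups}

\begin{lem}\label{lem:stage}
There is an algorithm that takes $I_1,\dots,I_N$ and a system $\Sigma$ with
constants in $\{1,a,b,c,s,t\}$, and decides whether $\Sigma$ has a solution in
$G_N$.
\end{lem}

\begin{proof}
Choose $k\ge2$ such that $g_1,\dots,g_N$ belong to
\[
B'=\langle\,s,\ t,\ u_i,\ y_{i,j}\ :\ i,j\le k\,\rangle\le B.
\]
The group $B'$ is a free product of finitely many finitely generated virtually
free groups, so it is virtually free. By Lemma \ref{lem:H} and Theorem
\ref{thm:KM}, the subgroup $G'=F*_{H_N}B'$ of $G_N$ is hyperbolic, and we can
write down a finite presentation of it. By Theorem \ref{thm:DG}, it is enough to
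show that if $\Sigma$ has a solution in $G_N$, then it has one in $G'$.

For $L\ge1$ we define a retraction $\varphi_L:B\to B'$. On $A_i$ with $i\le k$,
it fixes $u_i,y_{i,1},\dots,y_{i,k}$, and it sends
\[
y_{i,j}\longmapsto y_{i,1}^{\,jL}\,y_{i,2}\,y_{i,1}^{-jL}\qquad(j>k).
\]
On $A_i$ with $i>k$, it is the evident isomorphism $A_i\to A_1$, followed by the
map just defined on $A_1$, and then by conjugation by $s^{iL}$. It fixes $s$ and
$t$. Note that $\kappa\varphi_L=\kappa$.

We claim that $\varphi_L(x)\ne1$ for each $x\ne1$ in $B$ and all large $L$. First
let $x\in F(y_{i,1},y_{i,2},\dots)$, where we may assume $i\le k$. If $L$ exceeds
the length of $x$, then the letters $y_{i,2}^{\pm1}$ introduced by the
substitution survive reduction, so $\varphi_L(x)\ne1$. The claim follows for all
$x\in A_i$. Now write a general $x$ in normal form for the free product of
$F(s,t)$ and the $A_i$. Put $c_i=1$ for $i\le k$ and $c_i=s^{iL}$ for $i>k$.
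Consider successive syllables from $A_i$ and $A_{i'}$, separated by some
$f\in F(s,t)$, possibly trivial. In $\varphi_L(x)$ they give nontrivial syllables
separated by $c_i^{-1}fc_{i'}$. For large $L$, this element is trivial only if
$f=1$ and $i,i'$ are distinct and at most $k$. In that case the two syllables
still lie in distinct factors. This proves the claim.

Next let $x\in B\setminus\rho(H_N)$. If $\varphi_L(x)=\rho(h)$ with $h\in H_N$,
then $\kappa(x)=\kappa\rho(h)$, so $h$ does not depend on $L$. As $\varphi_L$
fixes $\rho(h)$, the claim applied to $\rho(h)^{-1}x$ shows that
$\varphi_L(x)\notin\rho(H_N)$ for large $L$.

Extend $\varphi_L$ by the identity of $F$ to a retraction $G_N\to G'$. For large
$L$, it sends any given reduced sequence to a reduced sequence. It therefore
sends a given solution of $\Sigma$, inequations included, to a solution in $G'$.
\end{proof}

\subsection{Passage to the limit}

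\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $\Sigma_1,\Sigma_2,\dots$ be a computable list of the normal systems over
$\{1,a,b,c,s,t\}$. We choose the sets $I_n$ one after another. Each $I_n$ is an
interval with $n+2$ or $n+3$ elements, according to the required parity. Only its
least element $\mu_n$ remains to be chosen. Put $\mu_1=1$.

Suppose that $I_1,\dots,I_N$ have been chosen. Using Lemma \ref{lem:stage},
determine which of $\Sigma_1,\dots,\Sigma_N$ have a solution in $G_N$. For each
one that does, find a solution by exhaustive search, and compute reduced
sequences for those of its values that lie outside $H_N$. Both tasks are possible
by Lemma \ref{lem:basic}(2). Choose $\mu_{N+1}>\max I_N$ greater than the length
of each term $f\in F$ of these sequences, and greater than the length of
$\kappa(x)$ for each term $x\in B$.

By Lemma \ref{lem:basic}(1), none of these terms lies in $H$ or in $\rho(H)$,
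whatever choices are made later. So the sequences remain reduced in $G$. Since
$H_N$ also embeds in $G$, all nontrivial values remain nontrivial in $G$. Thus,
for $i\le N$, if $\Sigma_i$ has a solution in $G_N$, then it has one in $G$.

Let $\Sigma_i$ have $\ell$ equations, and put $N=\max(i,21\ell)$. By the above and
by Corollary \ref{cor:lift}, the system $\Sigma_i$ has a solution in $G$ if and
only if it has one in $G_N$. This is decidable by Lemma \ref{lem:stage}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $G$ be given by Proposition \ref{prop:exist}. Extend $\varepsilon$ to $P$ by
sending $b$ to $1$ and $a,c,s,t$ to $0$. In $\Z/2$ we have
$\varepsilon(w_n)=|I_n|=\varepsilon(g_n)=\varepsilon(v_n)$, so $\varepsilon$
descends to a surjection $G\to\Z/2$. Put $\Gamma=G\times\Z/2$, and let $\sigma$ be
its automorphism of order two
\[
\sigma(g,k)=(g,\,k+\varepsilon(g)).
\]
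Define
\[
\Gamma^{-}=\ker\varepsilon\times\Z/2,\qquad
\Gamma^{+}=\Gamma\rtimes\langle\sigma\rangle .
\]
Both indices equal two, and all three groups are finitely generated.

\subsubsection*{The group $\Gamma$}
Given a system over $\Gamma$, list the finitely many assignments in $\Z/2$ that
satisfy the second coordinates of its equations. For each of them, discard the
inequations that already hold in the second coordinate, and test the first
coordinate of what remains in $G$. The system has a solution if and only if one
of these tests succeeds. So the existential theory of $\Gamma$ is decidable.

\subsubsection*{The group $\Gamma^{-}$}
The elements $u_i$ and $u_i'=bu_ib^{-1}$ lie in $\ker\varepsilon$, and words for
them in the generators of $\Gamma^{-}$ can be computed from $i$. By Lemma
\ref{lem:basic}(3) and the centralizer property in the free product $A$, the
centralizer of $u_i$ in $G$ is $A_i$. The elements of $G$ that conjugate $u_i$ to
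$u_i'$ thus form the coset $bA_i$. This coset meets $\ker\varepsilon$ if and only
if $\varepsilon$ is nontrivial on $A_i$. Hence
\[
u_i\text{ and }u_i'\text{ are conjugate in }\Gamma^{-}\iff T(i)<\infty .
\]

\subsubsection*{The group $\Gamma^{+}$}
The subgroup of $\Gamma$ fixed by $\sigma$ is $\Gamma^{-}$, so the centralizer of
$\sigma$ in $\Gamma^{+}$ is $\Gamma^{-}\times\langle\sigma\rangle$. In particular
$(u_i\sigma)^3=\sigma$ and $(u_i\sigma)^4=u_i$, and similarly for $u_i'$. An
element therefore conjugates $u_i\sigma$ to $u_i'\sigma$ if and only if it
commutes with $\sigma$ and conjugates $u_i$ to $u_i'$. Such an element exists if
and only if $u_i$ and $u_i'$ are conjugate in $\Gamma^{-}$. Hence
\[
u_i\sigma\text{ and }u_i'\sigma\text{ are conjugate in }\Gamma^{+}
\iff T(i)<\infty .
\]
Both groups have unsolvable conjugacy problem. \qed

\section{Other applications of the embedding theorem}\label{sec:app}

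\subsection{Proof of Theorem \ref{thm:C}}

The markings $(1,k)$ of $\Z$ converge to a marking of $\Z^2$. Rauzy \cite{Rauzy}
uses this sequence to recover McCool's group with unsolvable power problem
\cite{McCool}. Equations can tell its terms from its limit, by testing
divisibility, so we replace $\Z$ by $\Q$.

Put $\nu_i=2^i3^{T(i)}$, which is infinite when $T(i)$ is. The finite $\nu_i$ are
pairwise distinct. Let $V$ be the quotient of the $\Q$-vector space with basis
$e_0,e_1,e_2,\dots$ by the relations
\[
e_i=(\nu_i!)\,e_0\qquad\text{for all $i\ge1$ with }T(i)<\infty .
\]
The elements $e_i/j$, for $i\ge0$ and $j\ge1$, make $V$ an enumerated group. For
$i\ge1$, we have $e_i\in\Z e_0$ if and only if $T(i)<\infty$.

\begin{lem}\label{lem:V}
The group $V$ has decidable Diophantine problem.
\end{lem}

\begin{proof}
We first decide whether an integer combination $v=\sum q_ie_i$ vanishes. Put
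$M=\sum|q_i|$. We can test whether $\nu_i\le M$ for every $i\ge1$ with
$q_i\ne0$. If so, $v$ is an explicit multiple of $e_0$. If not, we claim that
$v\ne0$. This is clear if one of these $\nu_i$ is infinite. Otherwise, let
$\nu>M$ be the largest of them. Its term contributes at least $\nu!$ in absolute
value to the coefficient of $e_0$, and the other terms together contribute at
most $M(\nu-1)!<\nu!$. So the word problem is solvable.

A system of equations over $V$ has the form $Cx=v$, where $C$ is an integer
matrix and $v$ is a column of elements of $V$. It has a solution if and only if
$\lambda v=0$ for every $\lambda$ in a basis of the rational left kernel of $C$.
This can be checked with the word problem algorithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $D_\infty=\langle\delta,\iota\mid\iota^2=1,\ \iota\delta\iota=\delta^{-1}\rangle$
and $A=V\times D_\infty$. Equations in $A$ are solved in each coordinate
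separately, so $A$ has decidable Diophantine problem by Lemma \ref{lem:V} and
Theorem \ref{thm:DG}. Let $G\ge A$ be the group built in the proof of Theorem
\ref{thm:B}. Put $e=(e_0,\delta)$ and
\[
\Lambda=G*_{\langle e\rangle}\big(\langle e\rangle\times\langle\tau\rangle\big),
\]
where $\tau$ has infinite order.

An element of $A$ lies in $\langle e\rangle$ if and only if it has the form
$(v,\delta^k)$ with $v=ke_0$, and this is decidable. By Lemma
\ref{lem:basic}(2) and the normal form in $B=A*F(s,t)$, membership in
$\langle e\rangle$ is then decidable in $G$. Reduced sequences in $\Lambda$ can
thus be computed, and $\Lambda$ has solvable word problem.

For $i\ge1$, consider the following system in one unknown over $\Lambda$:
\[
x\tau=\tau x,\qquad x\,\iota\,x\,\iota=(2e_i,1).
\]
By the centralizer property, the first equation says that $x=e^k\tau^l$ for some
integers $k$ and $l$. The homomorphism $\Lambda\to\Z$ that kills $G$ and sends
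$\tau$ to $1$ shows that the second equation forces $l=0$. Its left side is then
$(2ke_0,1)$. So the system has a solution if and only if $e_i\in\Z e_0$, that is,
if and only if $T(i)<\infty$.
\end{proof}

\subsection{Some examples}

The following is the form of the third step of Rauzy's method that applies to
groups given by a solution to their Diophantine problem.

\begin{cor}
Let $(\Delta_i,S_i)_{i\ge1}$ be a sequence of marked groups such that $|S_i|$ and
an algorithm for the Diophantine problem of $(\Delta_i,S_i)$ can be computed from
$i$. Then one finitely generated group with decidable Diophantine problem
contains all the $\Delta_i$, and words for the tuple $S_i$ can be computed from
$i$.
\end{cor}

\begin{proof}
A system of equations over $\bigoplus_i\Delta_i$ is solved coordinate by
coordinate. The identity solves it in every coordinate that its constants do not
involve, so only finitely many coordinates have to be tested. Apply Theorem
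\ref{thm:B} to this direct sum.
\end{proof}

\begin{cor}\label{cor:linear}
Every finitely generated linear group embeds in a finitely generated group with
decidable Diophantine problem.
\end{cor}

\begin{proof}
Such a group lies in $\mathrm{GL}_d(K)$, where $K$ is the algebraic closure of a
finitely generated field. The field $K$ is computable \cite{Rabin}, and we
enumerate $\mathrm{GL}_d(K)$ by listing its elements. A system of equations in
this group is a system of polynomial equations over $K$, whose solvability is
decidable by elimination. Apply Theorem \ref{thm:B}.
\end{proof}

Our last example shows that the conclusion of Proposition \ref{prop:exist} is
strictly stronger than that of Theorem \ref{thm:B}.

\begin{prop}
There is a finitely generated group with decidable Diophantine problem and
undecidable existential theory.
\end{prop}

\begin{proof}
Let $A_i$ be the abelian group generated by an element $u_i$ of order $3$ and by
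elements $y_{i,k}$, $k\ge1$, where $y_{i,k}$ has order $2$ if $k=T(i)$ and is
trivial otherwise. Let $A$ be the free product of the $A_i$. Any finite set of
these generators generates a retract of $A$. This retract is a free product of
finite groups, and we can compute a finite presentation of it. A system of
equations with constants in a retract has a solution in $A$ if and only if it has
one in the retract. So $A$ has decidable Diophantine problem, by Theorem
\ref{thm:DG}.

Let $G\ge A$ be the group built in the proof of Theorem \ref{thm:B}. By Lemma
\ref{lem:basic}(3) and the centralizer property, the centralizer of $u_i$ in $G$
is $A_i$. Hence the system $x^2=1$, $xu_i=u_ix$, $x\ne1$ has a solution in $G$ if
and only if $T(i)<\infty$.
\end{proof}

\end{document}
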